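\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A (Main Theorem)}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Shom}{S_{\rm hom}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Chainable continua with prescribed sets of entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact metric space $X$, let $\Ent(X)$ and $S(X)$ be the sets of values taken on the continuous selfmaps of $X$ by topological entropy and by supremum topological sequence entropy. Snoha, Ye and Zhang proved that every subset of $\{0,\log2,\log3,\dots\}\cup\{\infty\}$ containing $0$ is $S(X)$ for some one-dimensional continuum $X\subseteq\R^3$.

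We determine all possible pairs $(S(X),\Ent(X))$, and we realize each of them on a chainable continuum, hence in the plane. In particular, the sets $\Ent(X)$ are exactly the analytic subsets of $[0,\infty]$ that contain $0$ and are closed under integer multiples. This settles three problems left open by those authors. We also obtain a chainable version of their theorem on homeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Sets of entropy values and main results}
Throughout, spaces are nonempty, compact and metric, and selfmaps are continuous. We write $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$ and $\N^*=\N\cup\{\infty\}$. The topological entropy of $F\colon X\to X$ is denoted by $h(F)$. The \emph{supremum topological sequence entropy} $h^*(F)$ is the supremum of the sequence entropies \cite{Good} of $F$ over all increasing sequences in $\Z_+$. Huang and Ye \cite{HY} proved that it always belongs to $\log\N^*=\{0,\log2,\log3,\dots\}\cup\{\infty\}$. Put
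\[
S(X)=\{h^*(F)\colon F\in C(X,X)\},\qquad \Ent(X)=\{h(F)\colon F\in C(X,X)\}.
\]
For instance, $S([0,1])=\{0,\log2,\infty\}$ by \cite{Can}, and $\Ent([0,1])=[0,\infty]$.

The main theorem of Snoha, Ye and Zhang \cite{SYZ} says that every set $A$ with $\{0\}\subseteq A\subseteq\log\N^*$ equals $S(X)$ for some one-dimensional continuum $X\subseteq\R^3$. Their paper leaves the following problems open.
\begin{itemize}
\item Can $X$ be planar? This is raised for $A=\{0,\infty\}$ in a footnote to \cite[Section 4]{SYZ}.
\item Can a space with $S(X)=\{0,\infty\}$ carry a map of positive entropy \cite[Question 9.2]{SYZ}?
\item Which sets are of the form $\Ent(X)$? Does every set containing $0$ and closed under multiples occur \cite[Question 9.5]{SYZ}? This is listed as open in \cite{RRS}, and a version for $\Z$-actions is \cite[Question 5.10]{GL}.
\end{itemize}

One theorem answers all three. Recall that a nondegenerate continuum is \emph{chainable} if it admits maps onto an arc with arbitrarily small fibres. Such a continuum is one-dimensional and embeds in the plane \cite{Bing}. A nonempty set is \emph{analytic} if it is a continuous image of $\N^\N$.

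\begin{thmA}
For $A\subseteq\log\N^*$ and $E\subseteq[0,\infty]$ the following are equivalent.
\begin{enumerate}
\item Some compact metric space $X$ has $S(X)=A$ and $\Ent(X)=E$.
\item Some chainable continuum $X\subseteq\R^2$ has $S(X)=A$ and $\Ent(X)=E$.
\item Both sets contain $0$, the set $E$ is analytic, $nE\subseteq E$ for all $n\in\N$, and $\infty\in A$ unless $E=\{0\}$.
\end{enumerate}
\end{thmA}

The case $E=\{0\}$ is the main theorem of \cite{SYZ} with chainable continua in $\R^2$ in place of one-dimensional continua in $\R^3$. One cannot go on to continua in $\R$, or to locally connected continua. Unless degenerate, these retract onto an arc, which forces $S(X)\supseteq\{0,\log2,\infty\}$.

The case $A=\{0,\infty\}$ gives a positive answer to the second problem. For the third, Theorem A gives the full description, and it shows that not every set closed under multiples occurs: take the multiples of a non-analytic subset of $[1,2)$, together with $0$.

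Let $\Shom(X)$ be the set of values of $h^*$ on the homeomorphisms of $X$. Our second result strengthens \cite[Theorem B]{SYZ}.

\begin{thmB}
For every set $\{0\}\subseteq A\subseteq\log\N^*$ there is a chainable continuum $X\subseteq\R^2$ with $\Shom(X)=A$.
\end{thmB}

\subsection{Cook continua and earlier constructions}
A nondegenerate continuum is a \emph{Cook continuum} if every map from a subcontinuum into it is constant or is the inclusion. The first example is due to Cook \cite{Cook}, and a chainable one to Ma\'ckowiak \cite{Mac}. Gluing rigid spaces together in order to control the selfmaps of the result goes back to de Groot \cite{dG} and Trnkov\'a \cite{Tr}.

Cook continua were brought into dynamics in \cite{SYZ}, and we take several ideas from there: the use of Cook continua as \emph{bricks}, the picture of a \emph{snake} of bricks approaching a \emph{head}, and the device of omitting bricks along the snake so that it can move only forwards. The uniform continuity argument in the proof of Theorem B is adapted from a construction of Hanfeng Li presented in \cite[Section 8.2]{SYZ}. The blow-up in Section~\ref{S:L} is a resolution in the sense of Fedorchuk \cite{Fed}. Apart from Ma\'ckowiak's theorem and the standard facts quoted below, the proofs are self-contained, and they do not use Theorems A--D of \cite{SYZ}.

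\subsection{Outline of the proof of Main Theorem}
\begin{itemize}
\item {\bf Step 1.} We obtain the value $\log m$ from a slowly moving point that approaches a head consisting of fixed points. Since the head need not move, it can be chainable.
\item {\bf Step 2.} We blow up an interval so that no brick can be mapped into it nontrivially. The resulting continuum carries commuting maps $g_k$, $k\in\Z_+^\N$, with entropies $\sup_ik_ia_i$, where the weights $a_i$ are prescribed.
\item {\bf Step 3.} We show that suitable linearly ordered families of bricks give chainable continua, whose selfmaps are described by order embeddings.
\item {\bf Step 4.} We build snakes that induce on their heads exactly the maps $g_k$ with $k$ in a prescribed monoid. The monoid is written into the snake by marker bricks. A selfmap can have nontrivial dynamics on at most one head.
\item {\bf Step 5.} We encode an analytic set by the monoid generated by the paths in a tree.
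\end{itemize}

\medskip
\noindent{\bf Organization of the paper.} Section~\ref{S:pre} collects preliminaries. Steps 1--4 occupy Sections~\ref{S:slow}--\ref{S:X}. Section~\ref{S:proof} contains Step 5 and the proof of Theorem B. We close with open questions in Section~\ref{S:q}.

\section{Preliminaries from dynamics and topology}\label{S:pre}

\subsection{Entropy and IN-tuples}
Let $F\colon X\to X$. A finite set $J\subseteq\Z_+$ is an \emph{independence set} for subsets $U_1,\dots,U_l$ of $X$ if $\bigcap_{t\in J}F^{-t}U_{\sigma(t)}\ne\emptyset$ for every $\sigma\colon J\to\{1,\dots,l\}$. A tuple of points is an \emph{IN-tuple} if every tuple of neighbourhoods of these points has arbitrarily large independence sets. By \cite{HY} and \cite{KL},
\begin{equation}\label{E:IN}
h^*(F)=\sup\{\log l\colon \text{there is an IN-tuple of $l$ distinct points}\}.
\end{equation}
We use the variational principle and the following standard facts; for $h^*$ see \cite[Sections 1.1 and 2.1]{SYZ}.
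\begin{itemize}
\item[(D1)] $h(F^n)=nh(F)$. If $h(F)>0$, then $h^*(F)=\infty$. If $F$ is a homeomorphism, then $h^*(F^{-1})=h^*(F)$.
\item[(D2)] Neither $h$ nor $h^*$ changes when $F$ is restricted to $F(X)$. On a finite union of closed invariant sets, each of them is the maximum of its values on the pieces.
\item[(D3)] The set $\bigcap_nF^n(X)$ contains all entries of IN-tuples, and the restriction of $F$ to it has entropy $h(F)$.
\end{itemize}

\subsection{Chainable continua}
An \emph{$\varepsilon$-map} is a continuous map whose fibres have diameter less than $\varepsilon$. We say that a continuum $Z$ is \emph{chained from $a$ to $b$} if for every $\varepsilon>0$ some $\varepsilon$-map $Z\to[0,1]$ sends $a$ to $0$ and $b$ to $1$. Such a continuum is chainable, and it is also chained from $b$ to $a$.

A \emph{concatenation} is a finite union of compact sets in which consecutive sets share one point and the others are disjoint. If $Z_i$ is chained from $v_{i-1}$ to $v_i$ and the $Z_i$ are concatenated at these points, then their union is chained from the first $v_i$ to the last.

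\begin{lem}\label{L:chain}
Let $Z$ be a continuum with distinct points $a,b$. Let $H\subseteq Z$ be a point $p=q$ or a continuum chained from $p$ to $q$. Suppose that for every $n$ the space $Z$ is a concatenation of $Z_n',Z_n,Z_n''$ at points $v_n,w_n$, where
\begin{itemize}
\item $Z_n'$ is $\{a\}$ or is chained from $a$ to $v_n$, and $Z_n''$ is $\{b\}$ or is chained from $w_n$ to $b$;
\item $v_n\to p$, $w_n\to q$, and each neighbourhood of $H$ contains $Z_n$ for large $n$.
\end{itemize}
Then $Z$ is chained from $a$ to $b$.
\end{lem}

\begin{proof}
If $H$ is a point, collapse $Z_n$ for a large $n$ and join $\varepsilon$-maps of $Z_n'$ and $Z_n''$.

Otherwise take an $\varepsilon$-map $\varphi\colon H\to[0,1]$ with $\varphi(p)=0$, $\varphi(q)=1$, and extend it over $Z$. By compactness there are $0<\delta<1/2$ and a neighbourhood of $H$ in which $|\varphi(z)-\varphi(z')|\le\delta$ implies $\dist(z,z')<\varepsilon$. For large $n$, truncating $\varphi$ to $[\delta,1-\delta]$ gives an $\varepsilon$-map of $Z_n$ that sends $v_n$ to $\delta$ and $w_n$ to $1-\delta$. Joining it with $\varepsilon$-maps of $Z_n'$ and $Z_n''$ gives the required $2\varepsilon$-map of $Z$.
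\end{proof}

\subsection{Bricks}
\begin{lem}\label{L:cook}
There are plane continua $K,K_1,K_2,\dots$, each chained between two of its points, with the following property. A map from a subcontinuum of one of them into another one is constant, and a map into the same one is constant or is the inclusion.
\end{lem}

\begin{proof}
By \cite[Corollary 6.2]{Mac} there is a chainable Cook continuum in the plane. It contains infinitely many pairwise disjoint nondegenerate subcontinua. So it suffices to find in every chainable continuum $Z$ a subcontinuum chained between two points.

Write $Z$ as an inverse limit of surjections $\varphi_n\colon[0,1]\to[0,1]$, see \cite{Nad}. Put $J_1=[0,1]$, and let $J_{n+1}$ be a minimal closed interval with $\varphi_n(J_{n+1})=J_n$. Then $\varphi_n$ maps the endpoints of $J_{n+1}$ onto those of $J_n$. Hence $\varprojlim J_n$ is chained between the two threads of endpoints.
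\end{proof}

Fix these continua and their two distinguished points. The continuum $K$, with distinguished points $K^-$ and $K^+$, is reserved for heads. A \emph{brick of type $i$} is a copy $B$ of $K_i$. Its distinguished points are its \emph{ends} $B^-,B^+$, and we put $B^\circ=B\setminus\{B^-,B^+\}$. Any countable set may be used to name types.

The only nonconstant maps between bricks are the \emph{canonical homeomorphisms} $\kappa$ between bricks of the same type. For each type fix a map $\theta\colon B\to[0,1]$ with $\theta(B^-)=0$ and $\theta(B^+)=1$. A space is \emph{brick-free} if every map from a brick into it is constant. Thus $K$ is brick-free.

\section{Systems with zero entropy and $h^*=\log m$}\label{S:slow}

Fix $m\in\N^*$, $m\ge2$, and $m$ distinct points $y_1=K^-,y_2,\dots$ of $K$. Given a curve $\gamma\colon[0,\infty)\to\R^2$, call a finite set $J\subseteq\Z_+$ \emph{$N$-free} for $U_1,\dots,U_l\subseteq\R^2$ if for every $\sigma\colon J\to\{1,\dots,l\}$ there is a real $u\ge N$ with $\gamma(u+t)\in U_{\sigma(t)}$ for all $t\in J$.

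\begin{lem}\label{L:curve}
There is a bounded curve $\gamma=\gamma_m$ with $\gamma(0)=K^-$ and the following properties.
\begin{itemize}
\item[(a)] The limit set of $\gamma(u)$ as $u\to\infty$ is $K$, also along integers $u$. The oscillation of $\gamma$ on $[u,u+1]$ tends to $0$.
\item[(b)] For every finite $l\le m$ and every $N$, any neighbourhoods of $y_1,\dots,y_l$ have arbitrarily large $N$-free sets.
\item[(c)] If $m<\infty$, $y\in K\setminus\{y_1,\dots,y_m\}$ and $y'\in K\setminus\{y\}$, then there are $N$ and neighbourhoods $U\ni y$, $V\ni y'$ with no $N$-free set of four elements.
\end{itemize}
\end{lem}

\begin{proof}
We choose points $z_1,z_2,\dots$ of $K$ in consecutive finite \emph{stages}. Stage $n$ starts and ends at $y_1$, has steps shorter than $1/n$, and is $1/n$-dense in $K$. Moreover, for each $\omega\in\{1,\dots,\min(m,n)\}^n$ it contains \emph{marked} indices
\[
j(\omega,1)<\dots<j(\omega,n)\quad\text{with}\quad z_{j(\omega,i)}=y_{\omega_i},
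\]
and the intervals $[j(\omega,1),j(\omega,n)]$ are disjoint for different $\omega$. This is possible because $K$ is connected.

Reorder the indices within each stage: first the unmarked ones in their natural order, then all $j(\omega,1)$, then all $j(\omega,2)$, and so on. Let $e(j)\in\N$ be the new position of $j$, and put $\lambda_j=10^{e(j)}$. The $\lambda_j$ are distinct powers of ten, and
\begin{itemize}
\item[(i)] if $j$ is unmarked, then $\lambda_{j'}\ge10\lambda_j$ for all $j'>j$;
\item[(ii)] if $j-1$ and $j$ are unmarked and in the same stage, then $\lambda_j=10\lambda_{j-1}$.
\end{itemize}
Divide $[0,\infty)$ into consecutive closed intervals $\Delta_j$ of lengths $\lambda_j$, and let $\gamma$ run affinely from $z_j$ to $z_{j+1}$ on $\Delta_j$. Then (a) holds. Below we use that a sum of distinct powers of ten, each at most $\Lambda$, is less than $10\Lambda/9$.

\smallskip
(b) In stage $n$ put $t_i=\frac12\min_\omega\lambda_{j(\omega,i)}$, so that $t_1<\dots<t_n$. Given $\omega$, let $u$ be the left endpoint of $\Delta_{j(\omega,1)}$. Each $\lambda_j$ with $j(\omega,1)\le j<j(\omega,i)$ is at most $t_i/5$, so their sum is less than $t_i$. Hence $u+t_i\in\Delta_{j(\omega,i)}$, and $\gamma(u+t_i)$ is within $1/n$ of $y_{\omega_i}$. For large $n$ the set $\{t_1,\dots,t_n\}$ is therefore $N$-free.

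\smallskip
(c) Choose $U,V$ and $\delta>0$ so that $U$ is at distance more than $\delta$ from $V\cup\{y_1,\dots,y_m\}$. Choose $N$ so that $\gamma$ oscillates by less than $\delta$ on any union of three consecutive intervals $\Delta_j$ that meets $[N,\infty)$. If $u\in\Delta_j$, $u\ge N$ and $\gamma(u)\in U$, then none of $z_{j-1},z_j,z_{j+1}$ is one of the $y_i$. So $j-1,j,j+1$ are unmarked and lie in one stage.

Suppose that $u,u'\ge N$ realize the patterns $UVUU$ and $UVUV$, respectively, at times $t_1<t_2<t_3<t_4$. Let
\[
u+t_1\in\Delta_a,\quad u+t_3\in\Delta_b,\quad u'+t_1\in\Delta_{a'},\quad u'+t_3\in\Delta_{b'}.
\]
The visits to $V$ give $b\ge a+2$ and $b'\ge a'+2$. Also
\[
\sum_{a<j<b}\lambda_j\le t_3-t_1\le\sum_{a\le j\le b}\lambda_j,
\]
and the same holds with $a',b'$.

We claim that $|b-b'|\le1$. Suppose that $b'\ge b+2$, the other case being symmetric, and put $\Lambda=\lambda_{b'}$. We reduce $t_3-t_1$ modulo $10\Lambda$. By (i) and (ii), $\lambda_{a'}<\Lambda$ and $\lambda_{b'-1}=\Lambda/10$. So the inequalities for $a',b'$ put the residue in $[\Lambda/10,10\Lambda/9]$. On the other hand, $\lambda_a<\lambda_b<\Lambda/10$ by (i), and no $j\le b$ has $\lambda_j\in\{\Lambda/10,\Lambda\}$. So the inequalities for $a,b$ put the residue in $[0,\Lambda/90]$. This contradiction proves the claim.

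Let $c=\min(b,b')$. Since $c$ and $c+1$ are unmarked, $|u-u'|\le\lambda_c+\lambda_{c+1}<\lambda_j$ for every $j\ge c+2$. The points $u+t_4$ and $u'+t_4$ lie in $\bigcup_{j\ge c}\Delta_j$, so they lie in a union of three consecutive intervals. Their images cannot then be in $U$ and in $V$.
\end{proof}

\begin{prop}\label{P:slow}
Let $T$ be a compact metric space containing $K$. Let $\tau\colon T\setminus K\to[u_0,\infty)$, $u_0\ge0$, be a continuous surjection such that a sequence $z_i\in T\setminus K$ converges to $y\in K$ if and only if $\tau(z_i)\to\infty$ and $\gamma_m(\tau(z_i))\to y$. If a selfmap $F$ of $T$ maps $T\setminus K$ into itself and $\tau\circ F=\tau+r$ for some $r\in\N$, then $h(F)=0$ and $h^*(F)=\log m$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:curve}(a), $F$ is the identity on $K$. Since $\bigcap_nF^n(T)=K$, (D3) shows that $h(F)=0$ and that all IN-tuples lie in $K$. A neighbourhood base at $y\in K$ is given by the sets
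\[
\widetilde U=(U\cap K)\cup\{z\colon\tau(z)\ge N,\ \gamma_m(\tau(z))\in U\},
\]
where $U$ is a neighbourhood of $y$ in $\R^2$ and $N\ge u_0$.

A large $N$-free set has a large subset of the form $t_0+rJ$ with $J\subseteq\Z_+$, and then $J$ is an independence set for the corresponding sets $\widetilde U$. So by (b), $(y_1,\dots,y_l)$ is an IN-tuple for every finite $l\le m$.

Conversely, let $J$ be an independence set for disjoint sets $\widetilde U,\widetilde V$, with at least two elements. The patterns used in the proof of (c) are nonconstant, so they can be realized only by points outside $K$; the constant patterns are realized by (a). Thus $r(J-\min J)$ is $N$-free for $U,V$. If $m<\infty$, then (c) shows that an IN-tuple of two or more distinct points consists of points $y_i$. Now apply \eqref{E:IN}.
\end{proof}

\section{A brick-free continuum with prescribed entropies}\label{S:L}

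Fix real \emph{weights} $a_i>0$, $i\in\N$. Put $p_i=1-2^{1-i}$ and $I_i=[p_i,p_{i+1}]$. Choose $f\colon[0,1]\to[0,1]$ with $f(1)=1$ as follows. On $I_i$ it is a piecewise linear selfmap with slopes $\pm e^{a_i}$, it fixes both endpoints, and its first lap covers $I_i$. (After the first lap, add finitely many teeth of a suitable depth.)

For $k\in\Z_+^\N$ let $f^k$ be the map that equals $f^{k_i}$ on $I_i$ and fixes $1$. A piecewise linear map with slopes $\pm s$, $s\ge1$, has entropy $\log s$ \cite{MS}. Hence
\[
h(f^k)=\|k\|:=\sup_ik_ia_i.
\]

We now blow up a dense set of points to copies of $K$. Since $f$ is finite-to-one, there is a countable dense set $P\subseteq(0,1)\setminus\{p_1,p_2,\dots\}$ with $f^{-1}(P)=P$. Put $\beta(t)=\gamma_2(\log(2/t))$ for $0<t\le2$. By Lemma~\ref{L:curve}(a), the limit set of $\beta$ at $0$ is $K$, and
\begin{equation}\label{E:slowvar}
|\beta(t)-\beta(t')|\to0\quad\text{if $t\to0$ and $\log(t'/t)$ stays bounded}.
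\end{equation}
Let $Q$ be the product of $[0,1]$ and $D^P$, where $D$ is a closed disc containing the curve $\beta$, and let $\pi\colon Q\to[0,1]$ be the projection. Define $L\subseteq Q$ as the set of points $z=(x,(z_c)_{c\in P})$ such that
\[
z_c=\beta(|x-c|)\ \text{ for }c\ne x,\qquad z_x\in K\ \text{ if }x\in P.
\]
It is compact. Over $x\notin P$ it has a single point $\hat x$, and over $x\in P$ a copy of $K$. Put $L[x,x']=L\cap\pi^{-1}[x,x']$. For $x<x'$, the points $\hat y$ with $y\in(x,x')\setminus P$ are dense in $L[x,x']$.

\begin{lem}\label{L:L}
If $x<x'$ are not in $P$, then $L[x,x']$ is chained from $\hat x$ to $\hat x'$. The continuum $L$ is brick-free.
\end{lem}

\begin{proof}
Project $L[x,x']$ to the first coordinate and finitely many others. The image is a concatenation of continua, each of which is an arc or consists of a copy of $K$ and two rays accumulating on all of it. By Lemma~\ref{L:chain}, the image is chained between the points over $x$ and $x'$. These projections have arbitrarily small fibres, and the first claim follows.

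Suppose that $\varphi\colon B\to L$ is a nonconstant map from a brick. Since $K$ is brick-free, $\pi\varphi$ is nonconstant. Take $z\in B$ such that $c=\pi\varphi(z)$ is in $P$ and is interior to $\pi\varphi(B)$. For small $\delta>0$ let $Z_\delta$ be the component of $z$ in $(\pi\varphi)^{-1}[c-\delta,c+\delta]$. By the boundary bumping theorem \cite{Nad}, $\pi\varphi(Z_\delta)$ contains $[c-\delta,c]$ or $[c,c+\delta]$. By the density noted above, $\varphi(Z_\delta)$ contains the whole fibre of $L$ over $c$. So $\varphi$ maps the continuum $\bigcap_\delta Z_\delta$ onto a copy of $K$, contrary to Lemma~\ref{L:cook}.
\end{proof}

We shall approximate $L$ by arcs in $Q$. Let $\delta(x)=\dist(x,\{p_1,p_2,\dots\})$, which is positive on $P$. For $x\in[0,1]$ and $0<\eta\le1$ put
\[
\Phi(x,\eta)=\Bigl(x,\bigl(\beta(|x-c|+\eta\delta(x))\bigr)_{c\in P}\Bigr).
\]
This map is continuous, and $\Phi(p_i,\eta)=\hat p_i$ for all $\eta$. As $\eta\to0$, all limit points of $\Phi(x,\eta)$, with $x$ varying, lie in $L$. For $x\notin P$ we have $\Phi(x,\eta)\to\hat x$.

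Define $g_k\colon L\to L$ as the lift of $f^k$ that maps the copy of $K$ over each $x\in P$ identically onto the copy over $f^k(x)$.

\begin{lem}\label{L:g}
Suppose that $\eta_n\to0$, that $\log(\eta_n'/\eta_n)$ is bounded, and that $\Phi(x_n,\eta_n)\to z$. Then $\Phi(f^k(x_n),\eta_n')\to g_k(z)$. The map $g_k$ is continuous, and $h(g_k)=\|k\|$.
\end{lem}

\begin{proof}
Let $x=\pi(z)$. Convergence is clear in every coordinate except $c=f^k(x)$, if this point is in $P$. In that case $x\in P$ is interior to some $I_i$, and $|f^k(x_n)-c|=e^{k_ia_i}|x_n-x|$ for large $n$. Hence the ratio of
\[
|f^k(x_n)-c|+\eta_n'\delta(f^k(x_n))\quad\text{to}\quad|x_n-x|+\eta_n\delta(x_n)
\]
stays between positive constants. By \eqref{E:slowvar}, this coordinate converges to $z_x$, as required. Every point of $L$ is a limit of points $\Phi(x_n,\eta_n)$ with $\eta_n\to0$, so a diagonal argument gives the continuity of $g_k$.

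Since $f^k$ is a factor of $g_k$, we have $h(g_k)\ge\|k\|$. Let $\mu$ be an ergodic measure of $g_k$. If its projection vanishes on $P$, then $\pi$ is a measure isomorphism. Otherwise the projection is carried by a periodic orbit, over which an iterate of $g_k$ is the identity. In both cases the entropy of $\mu$ is at most $\|k\|$.
\end{proof}

\section{Continua defined by words}\label{S:words}

\subsection{The construction}
A \emph{word} is a countable linearly ordered family of bricks that is \emph{scattered}, that is, has no subfamily ordered like the rationals. Thus each subfamily with more than one member has two members with no member of the subfamily between them. Finite orders, $\N$, $\Z$, and ordered sums of scattered orders over a scattered index set are scattered.

Let $W$ be a word with a first and a last brick. Put
\[
Y=\Bigl\{y\in\prod_{B\in W}B\colon\ y_B=B^+\text{ or }y_C=C^-\text{ whenever }B<C\Bigr\}.
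\]
Embed each brick in the compact space $Y$ by giving all earlier coordinates their last ends and all later coordinates their first ends. Every point of $Y$ either lies in one $B^\circ$ or has ends in all coordinates. Points of the latter kind correspond to the \emph{cuts} of $W$ into a left and a right part.

Let $\psi$ be a function from the union of the bricks in $Y$ to a compact metric space $Q$, continuous on each brick. Let $X$ be the closure of its graph in $Y\times Q$, and identify each brick with the part of the graph over it. Let $\rho_B\colon X\to B$ be the coordinate map; note that $\rho_B^{-1}(B^\circ)=B^\circ$. The ends of the bricks are the \emph{vertices} of $X$, and the fibres of $X$ over the cuts are its \emph{layers}.

We call $X$ \emph{admissible} if each layer is either a point, or a brick-free continuum chained from $p$ to $q$, where $p$ is a limit of vertices of bricks to the left of the cut and $q$ is a limit of vertices of bricks to the right of it. Constant sequences are allowed here. In the rest of this section $X$ is admissible.

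For vertices $v<w$ let $X[v,w]$ be the closure of the union of the bricks between them, and put $X[v,v]=\{v\}$. The layer over a cut with bricks on both sides is the union of two nonempty closed sets, the parts approached from the left and from the right. Since the layer is connected, these parts meet. It follows that $v,w\in X[v,w]$, and that for $v<v'<w$ the set $X[v,w]$ is the concatenation of $X[v,v']$ and $X[v',w]$ at $v'$.

\begin{lem}\label{L:word}
For vertices $v<w$, the set $X[v,w]$ is a continuum chained from $v$ to $w$, and every continuous map from $X[v,w]$ to a metric space that is constant on each brick is constant. In particular, $X$ is chainable.
\end{lem}

\begin{proof}
Call $X[v,w]$ \emph{good} if it has both properties. Bricks are good, and so are concatenations of good sets. Call two vertices equivalent if $X[v,w]$ is good for all $v<w$ in the closed interval between them. The equivalence classes are convex, and the ends of a brick are equivalent.

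Suppose that there is more than one class. Since $W$ is scattered, two classes are neighbours. They determine a cut; let $H$ be its layer. Take $v$ in the left class and $w$ in the right one. By admissibility there are vertices $v_n\ge v$ in the left class and $w_n\le w$ in the right class with $v_n\to p$ and $w_n\to q$, where $p=q$ if $H$ is a point. Each neighbourhood of $H$ contains $X[v_n,w_n]$ for large $n$.

The closures of $\bigcup_nX[v,v_n]$ and $\bigcup_nX[w_n,w]$ cover $X[v,w]$ and intersect. So a continuous map that is constant on bricks is constant on $X[v,w]$; in particular this set is connected. By Lemma~\ref{L:chain} it is chained from $v$ to $w$. Thus all such sets are good, and the two classes coincide, a contradiction.
\end{proof}

\subsection{Selfmaps}
We say that a brick is \emph{covered} by $F\colon X\to X$ if it is the image of a brick.

\begin{lem}\label{L:maps}
Let $F\colon X\to X$ be nonconstant.
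\begin{itemize}
\item[(a)] On each brick, $F$ is constant or is a canonical homeomorphism onto a brick.
\item[(b)] The covered bricks form a nonempty interval in $W$, and $F(X)$ is the closure of their union.
\item[(c)] Each covered brick $B$ is the image of exactly one brick $F^*B$, and $\rho_B\circ F=\kappa\circ\rho_{F^*B}$. The map $F^*$ is strictly increasing and preserves types.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $C$ be a brick. If some $\rho_B\circ F$ is nonconstant on $C$, it is the canonical homeomorphism $\kappa\colon C\to B$. Then $F=\kappa$ on $C^\circ$, hence on $C$. Otherwise $F(C)$ is a point or lies in a layer, and layers are brick-free.

(b) By Lemma~\ref{L:word}, some brick is covered. The distance from $F(z)$ to the closure of the union of the covered bricks is constant on each brick and vanishes on some. So it vanishes identically. If $B$ is not covered, then $\rho_B\circ F$ is constant on each brick, hence constant. So $B$ does not lie between two covered bricks.

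(c) The map $\rho_B\circ F$ is nonconstant exactly on the bricks mapped onto $B$. If there were several, we could choose two of them, $C<C'$, with no third in between. Then $\rho_B\circ F$ would be constant from the last end of $C$ to the first end of $C'$, giving $B^+=B^-$. So there is only one. By Lemma~\ref{L:word}, $\rho_B\circ F$ is constant on each side of it, which gives the formula. The formula shows that $F^*$ is strictly increasing.
\end{proof}

A brick is covered by $F^N$ exactly when $(F^*)^N$ is defined at it. If $F^*B=B$, then $B\subseteq\Fix(F)$, and we call $B$ \emph{fixed}.

\section{The continuum $X$ and its selfmaps}\label{S:X}

\subsection{Two kinds of snakes}
A \emph{snake} will be a word divided into consecutive \emph{cells}. Each cell $c$ has a \emph{level} in $\Z_+$, and a commutative monoid $M$ acts on the cells. The cell $c$ consists of \emph{markers} followed by a \emph{body}. It has one marker for each cell $c'$ in the orbit $M\cdot c$. The type of this marker is $c'$, and the markers are ordered as these cells are. In both cases below the orbit is ordered like $\N$ and starts with $c$. The first marker is called the \emph{own marker} $\mu_c$. Types used in bodies are never used for markers.

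\medskip
\noindent{\bf The slow snake with parameter $m$.} The cells are the numbers $n\in\Z_+$, the cell $n$ has level $n$, and $M=\Z_+$ acts by translation. Each body is a single brick, and all bodies have the same type. Put $\tau=n$ on the markers of the cell $n$ and $\tau=n+\theta$ on its body. Define $\psi=\gamma_m\circ\tau$, with values in a closed disc. The \emph{base point} of this snake is $K^-$.

\medskip
\noindent{\bf The entropy snake with parameters $(a_i)$ and $\Sigma$.} Here $(a_i)$ is a sequence of weights, and $\Sigma\subseteq\{0,1\}^\N$ is a nonempty compact set of sequences with first term $1$. Let $M\subseteq\Z_+^\N$ be the additive monoid generated by $\Sigma$. Every $k\in M$ has $k_i\le k_1$ for all $i$. For $r\ge1$ the set $\{k\in M\colon k_1=r\}$ is the $r$-fold sum of $\Sigma$, so it is compact.

The cells are the triples $(n,d,j)$ with $n\in\Z_+$, $d\in\N$ and $j\in\Z^d$, ordered lexicographically, with $\Z^d$ also ordered lexicographically. The level is $n$, and
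\[
k\cdot(n,d,j)=\bigl(n+k_1,\ d,\ j+(k_1,\dots,k_d)\bigr).
\]
An orbit has finitely many cells of each level, so it is ordered like $\N$. The body of $(n,d,j)$ is the word
\[
U_1U_2\cdots U_d\ O\ U_d'\cdots U_2'U_1'.
\]
Here $O$ is a single brick, $U_i$ consists of bricks $C_{i,l}$, $l\in\Z$, in increasing order of $l$, and $U_i'$ consists of bricks $C_{i,l}'$, $l\in\Z$, in decreasing order of $l$. The bricks of one body have different types. Bodies with the same $d$ have the same type in each position, and bodies with different $d$ share no type.

Use the objects of Section~\ref{S:L} for the weights $(a_i)$. Choose curves $\alpha_i\colon\R\to I_i$ with
\[
\alpha_i(\Z)=\{p_i\},\quad\alpha_i([0,1])=I_i,\quad\alpha_i(u+1)=f(\alpha_i(u)),\quad\lim_{u\to-\infty}\alpha_i(u)=p_i.
\]
To get them, start with a loop on $[0,1]$, extend it forwards by $f$, and extend it backwards by the inverse of the first lap. In the cell $(n,d,j)$, put
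\[
\alpha=\alpha_i(j_i+l+\theta),\qquad\eta=2^{-(n+d+|j|_\infty+|l|)},\qquad\psi=\Phi(\alpha,\eta)
\]
on $C_{i,l}$ and on $C_{i,l}'$. Put $\psi=\hat0$ on the markers and $\psi=\hat p_{d+1}$ on $O$. In every case write $\alpha=\pi\circ\psi$. Then $\alpha$ maps the body onto $[0,p_{d+1}]$. Only finitely many bricks of the snake have $\eta$ above a given positive number. The \emph{base point} of this snake is $\hat0$.

\subsection{Construction of $X$}
Take a finite or infinite list of snakes $W_1,W_2,\dots$ with no types in common. Form the word
\[
W=B_1W_1B_2W_2\cdots B_\infty,
\]
where each \emph{separator} $B_t$ or $B_\infty$ is a single brick whose type is used nowhere else. For an empty list, $W=B_\infty$. Let $\psi$ take values in the product of the target spaces of the snakes. Its $t$-th coordinate is the function defined above on $W_t$, and is the base point of $W_t$ elsewhere. Let $X$ be the resulting space. The layer at the right end of a snake is its \emph{head}.

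\begin{lem}\label{L:adm}
The space $X$ is admissible, and hence is a chainable continuum. The head of a slow snake is $K$, and the head of an entropy snake is $L$.
\end{lem}

\begin{proof}
If the list is infinite, the layer just before $B_\infty$ is a point. In a slow snake the only nondegenerate layer is the head $K$. By Lemma~\ref{L:curve}(a), $K^+$ is a limit of vertices from the left, and $K^-$ is the first end of the next separator.

Consider an entropy snake. At the right end of $U_i$, the values of $\psi$ accumulate on all of $L[p_i,p_{i+1}]$, and the vertices have value $\hat p_i$. On the other side of this cut, $\psi$ tends to $\hat p_{i+1}$. The situation at the left end of $U_i'$ is symmetric.

The remaining nondegenerate layers lie over cuts at which infinitely many cells accumulate. On a side from which they accumulate, either $d$ is eventually constant or it is unbounded. The limit set of $\psi$ on that side is accordingly $L[0,b]$ with $b=p_{d+1}$ or $b=1$. Both $\hat0$ and $\hat b$ are limits of vertices from that side, thanks to the markers and the bricks $O$. A side without accumulating cells is a separator, where $\psi=\hat0$. So the layer is the larger of the two limit sets, say $L[0,b]$. The point $\hat b$ is a limit of vertices from one side, and $\hat0$ from the other. Lemma~\ref{L:L} completes the proof.
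\end{proof}

\subsection{Properties of selfmaps of $X$}
For a given snake, let $T_n$ be the closure of the union of its bricks of level at least $n$. The sets $T_n$ decrease to the head.

\begin{prop}\label{P:struct}
Let $F\colon X\to X$. Either $F^N(X)\subseteq\Fix(F)$ for some $N$, or there are a snake and $r\in\N$ such that the following holds for all large $n$.
\begin{itemize}
\item[(a)] All bricks of level $n$ of this snake are covered, and $F^*$ sends them to level $n-r$.
\item[(b)] $F(T_n)\subseteq T_{n+r}$.
\item[(c)] $F^N(X)\subseteq T_n\cup\Fix(F)$ for some $N$ depending on $n$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that no iterate of $F$ is constant. Since $F^*$ preserves types, it fixes covered separators and maps the covered part of each snake into that snake. If $\mu_c$ is covered, let $\phi(c)$ be the cell containing $F^*\mu_c$. We start with three observations.
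\begin{itemize}
\item[(O1)] $c\in M\cdot\phi(c)$. So either $\mu_c$ is fixed, or $\phi(c)$ has a lower level than $c$.
\item[(O2)] $\phi$ is strictly increasing. Indeed, between two own markers there is a body, and it cannot be sent by $F^*$ between two markers of one cell.
\item[(O3)] Suppose that all bricks of level $n$ are covered, and let $\nu(n)\le n$ be the largest level of $\phi(c)$ for $c$ of level $n$. Then $\phi$ sends cells of higher levels to levels above $\nu(n)$. For a slow snake this is (O2). In an entropy snake $\phi$ preserves $d$, so the images of the cells of level $n$ are cofinal in level $\nu(n)$.
\end{itemize}

\emph{Claim 1. If $(F^*)^2B$ is defined, then $F^*B\le B$. If $B$ has level $n$ and $(F^*)^{2n+2}B$ is defined, then $B$ is fixed.}

Put $B'=F^*B$. Both $B$ and $B'$ are covered, and so is every brick between them. If they differ, they lie in different cells, since no cell repeats a type.

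If $B<B'$, then the own marker $\mu$ of the cell of $B'$ satisfies $B<\mu\le B'$. By (O1), $B'<F^*\mu\le\mu\le B'$, which is impossible.

If $B'<B$, then the own marker $\mu$ of the cell of $B$ satisfies $B'<\mu\le B$. Then $F^*\mu\le B'<\mu$, so $F^*\mu$ has a lower level than $B$ by (O1). So does $(F^*)^2B$, which precedes $F^*\mu$. Thus the $F^*$-orbit of a brick that is not fixed loses at least one level in every two steps. This proves the claim.

\smallskip
\emph{Claim 2. If $B$ lies in a cell whose own marker is fixed and $(F^*)^2B$ is defined, then $B$ is fixed.}

Indeed, $F^*B$ does not precede that marker and has the type of $B$. So $F^*B\ge B$, and Claim 1 applies.

\smallskip
If no snake has a covered brick, then $F(X)\subseteq\Fix(F)$. Otherwise consider the first snake that has one. In every later snake the covered bricks form an initial segment. There, (O1), (O3) and induction on the level show that all covered own markers are fixed. By Claim 2, every brick of a later snake that is covered by $F^2$ is fixed. Together with Claim 1 and Lemma~\ref{L:maps}(b), this proves (c) for the first snake and every $n$.

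If the covered bricks of the first snake have bounded levels, the same argument gives $F^N(X)\subseteq\Fix(F)$ for some $N$. Otherwise all its high levels are fully covered. By (O3), the nonnegative integers $n-\nu(n)$ are nonincreasing, so they are eventually equal to some $r\ge0$. By (O3) again, for large $n$ all own markers of level $n$ are sent to level $n-r$. If $r=0$, they are fixed, and Claims 1 and 2 give $F^N(X)\subseteq\Fix(F)$ for some $N$.

Let $r\ge1$. In an entropy snake every brick lies between own markers of its level, so (a) follows. In a slow snake the body of the cell $n$ is sent between a marker of level $n-r$ and a marker of level $n-r+1$. So it is sent to the body of level $n-r$, and (a) follows again.

By (a) and the monotonicity of $F^*$, for large $n$ each brick in $T_n$ is mapped to a point or onto a brick in $T_{n+r}$, and the latter does occur. So $\dist(F(\cdot),T_{n+r})$ is constant on each brick in $T_n$ and vanishes on some. The set $T_n$ is the closure of an increasing union of sets $X[v,w]$, so Lemma~\ref{L:word} gives (b).
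\end{proof}

\subsection{The entropies of the selfmaps of $X$}

\begin{prop}\label{P:values}
The pairs $(h(F),h^*(F))$ for $F\colon X\to X$ are exactly the following:
\begin{itemize}
\item $(0,0)$;
\item $(0,\log m)$, where $m$ is the parameter of a slow snake in the list;
\item $(\|k\|,\infty)$, where $k\ne0$ is in the monoid of an entropy snake in the list, and $\|k\|$ is computed with the weights of that snake.
\end{itemize}
\end{prop}

\begin{proof}
\emph{No other pair occurs.} In the first case of Proposition~\ref{P:struct}, (D2) gives the pair $(0,0)$. In the second case, (D2) shows that $F$ and $F|_{T_n}$ have the same pair for large $n$.

Suppose that the snake is slow. For large $n$, $F$ maps the body of level $n$ canonically onto the body of level $n+r$. By Lemma~\ref{L:maps}(c), it maps the markers between two consecutive bodies between the images of these bodies. So $\tau\circ F=\tau+r$ on $T_n\setminus K$ for large $n$, and Proposition~\ref{P:slow} gives the pair $(0,\log m)$.

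Suppose that it is an entropy snake. By (D3) and Proposition~\ref{P:struct}(b), $h(F)=h(F|_L)$, where $L$ is the head. We show that $F|_L=g_k$ for some $k\in M$ with $k_1=r$.

Fix a large $n$. Consider the consecutive cells $c_l=(n,n,j^l)$, where $j^l=(0,\dots,0,l)\in\Z^n$ and $l\in\N$. By (O1),
\[
\phi(c_l)=(n-r,\ n,\ j^l-\delta^l),
\]
where $\delta^l$ consists of the first $n$ terms of an element of $M$ with first term $r$. By (O2), $\phi(c_{l+1})$ is at least the successor of $\phi(c_l)$, which means that $\delta^{l+1}\le\delta^l$ lexicographically. There are finitely many possible values, so $\delta^{l+1}=\delta^l$ for some $l$. Then $\phi(c_l)$ and $\phi(c_{l+1})$ are consecutive cells, and $F^*$ must send the body of $c_l$ to the body of $\phi(c_l)$.

We have thus found $k^n\in M$ with $k^n_1=r$, and a body of level $n-r$ with $d=n$, on which
\[
\alpha\circ F=f^{k^n}\circ\alpha.
\]
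By compactness, $k^n$ converges along a subsequence to some $k\in M$ with $k_1=r$. Let $x\in[0,1)\setminus P$. For large $n$ choose $z_n$ in that body with $\alpha(z_n)=x$. Then $z_n$ converges to the point $\hat x$ of the head. Along the subsequence, $\alpha(F(z_n))=f^k(x)$ eventually, so $F(\hat x)=g_k(\hat x)$. These points $\hat x$ are dense in $L$, so $F|_L=g_k$. By Lemma~\ref{L:g}, $h(F)=\|k\|>0$, and hence $h^*(F)=\infty$.

\smallskip
\emph{Every listed pair occurs.} The identity gives $(0,0)$. Fix a snake and a nonzero element $k$ of its monoid. The action of $k$ is an order isomorphism from the set of all cells onto the set of cells above some level.

Define $G$ from the cell $c$ onto the cell $k\cdot c$ as follows. A brick whose type occurs in $k\cdot c$ is mapped canonically onto the brick of that type. The remaining bricks are markers, and each is collapsed to the image of the first end of the next surviving marker. This makes sense because $M\cdot(k\cdot c)$ is an infinite subset of $M\cdot c$. Each coordinate of the image in $Y$ is either constant or a copy of one coordinate of the argument. So the $Y$-component of $G$ extends continuously to $T_0$.

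For a slow snake, $\tau\circ G=\tau+k$. By Lemma~\ref{L:curve}(a), $G$ extends continuously to $T_0$ by the identity on the head.

For an entropy snake, $\alpha\circ G=f^k\circ\alpha$, and $G$ multiplies $\eta$ by a factor in $[4^{-k_1},1]$. On markers, on the bricks $O$ and at all vertices, $\psi$ is preserved by $G$ and takes values $\hat p_i$, which are fixed by $g_k$. Now let points $z_i$ of bricks converge to a point $z$ of a layer. After splitting into subsequences, they lie in a single brick, or in markers and bricks $O$, or satisfy $\eta(z_i)\to0$. In each case $\psi(G(z_i))\to g_k(\lim\psi(z_i))$, in the last one by Lemma~\ref{L:g}. So $G$ extends continuously to $T_0$, and it acts on the head as $g_k$.

In both cases $G$ fixes the base point in the head, where the next separator is attached. Extend $G$ by the identity on the part of $X$ after the snake, and by a constant on the part before it. Then $G(X)\subseteq T_0\cup\Fix(G)$. By (D1)--(D3), Proposition~\ref{P:slow} and Lemma~\ref{L:g}, the pair of $G$ is $(0,\log m)$ or $(\|k\|,\infty)$, respectively.
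\end{proof}

\section{Proof of Main Theorem. An analogue for homeomorphisms}\label{S:proof}

\subsection{Proof of Main Theorem}
The implication (2)$\Rightarrow$(1) is trivial.

\smallskip
(1)$\Rightarrow$(3). By (D1), only the analyticity of $E$ needs proof. Entropy is known to be a Borel function on the Polish space $C(X,X)$; see \cite{Vet} for a sharper statement. Indeed, the largest cardinality $s_n(F,\varepsilon)$ of a set whose orbit segments of length $n$ are pairwise more than $\varepsilon$ apart is lower semicontinuous in $F$, and
\[
h(F)=\sup_{i\in\N}\limsup_{n\to\infty}\frac1n\log s_n(F,1/i).
\]
The image of a Polish space under a Borel map is analytic \cite[Section 14]{Kec}.

\smallskip
(3)$\Rightarrow$(2). Put into the list one slow snake for each $m\ge2$ with $\log m\in A$. By Lemma~\ref{L:adm} and Proposition~\ref{P:values}, it suffices to add countably many entropy snakes so that the numbers $\|k\|$, $k\ne0$, form exactly $E\setminus\{0\}$. These snakes contribute to $S(X)$ only the value $\infty$, which is in $A$ if $E\ne\{0\}$. The resulting chainable continuum embeds in the plane by \cite{Bing}.

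If $E=\{0\}$, add nothing. If $E=\{0,\infty\}$, add the snake with $a_i=i$ and $\Sigma=\{(1,1,\dots)\}$.

Otherwise $E\cap(0,\infty)$ is nonempty, hence unbounded. Let $E_0$ consist of a countable dense subset of $E\cap(0,\infty)$ together with the countably many points of this set that are isolated from the left. Then every $e\in E\setminus\{0\}$ is a limit of elements of $E_0$ that do not exceed $e$. Fix a compatible metric on $[0,\infty]$ and a continuous surjection $\xi\colon\N^\N\to E$.

Let $\mathcal T$ be the tree of all finite sequences
\[
\bigl((n_1,q_1),\dots,(n_l,q_l)\bigr),\qquad l\ge0,\quad n_i\in\N,\quad q_i\in E_0,
\]
such that each $q_i$ is at distance less than $1/i$ from the $\xi$-image of the cylinder $[n_1,\dots,n_i]$. Along any infinite branch, the continuity of $\xi$ gives
\begin{equation}\label{E:branch}
q_i\to\xi(n_1,n_2,\dots)\in E.
\end{equation}
Number the nodes of $\mathcal T$ by $\N$, with the empty sequence first. Let $\Sigma$ consist of the indicator functions of all finite or infinite paths that start at the root. It is compact, because such a path is just a set of pairwise comparable nodes that contains the root and is closed under taking initial segments. For every $q_0\in E_0$, add the entropy snake with this $\Sigma$ in which a node of length $l\ge0$ has weight $q_l$.

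Let $k$ be a sum of $r\ge1$ elements of $\Sigma$. Its support is the union of $r$ paths, and along each of them $k$ is a nonincreasing sequence of positive integers. All products $k_ia_i$ belong to $E$. On a finite path their supremum is attained. On an infinite path $k_i$ is eventually constant, so by \eqref{E:branch} the products converge to an element of $E$. Their supremum is then one of the terms or the limit. Hence $\|k\|\in E\setminus\{0\}$.

Conversely, let $e=\xi(n_1,n_2,\dots)>0$. Choose $q_0,q_1,\ldots\in E_0$, none exceeding $e$, with $q_i$ at distance less than $1/i$ from $e$ for $i\ge1$. This defines a branch of $\mathcal T$. In the snake belonging to $q_0$, its indicator $k$ has $\|k\|=\sup_iq_i=e$. \qed

\subsection{Proof of Theorem B}
Let $m_1,m_2,\dots$ be the finite or infinite list of all $m\ge2$ with $\log m\in A$. Consider the word $B_1V_1B_2V_2\cdots B_\infty$ with separators as before. Here $V_t$ consists of bricks $C_{t,n}$, $n\in\Z$, all of one type that is used only in $V_t$. Put $\tau=n+\theta$ on $C_{t,n}$. Let the $t$-th coordinate of $\psi$ be $\gamma_{m_t}(\max(\tau,0))$ on $V_t$ and $K^-$ elsewhere.

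If the list is infinite, give $\psi$ one more coordinate. On $C_{t,0}$ it is the composition of $\theta$ with a plane loop based at $K^-$ whose image is within Hausdorff distance $1/t$ of $K$. On $B_\infty$ it equals $K^+$, and elsewhere it equals $K^-$.

Let $X$ be the resulting space. Its nondegenerate layers are copies of $K$: one at the right end of each $V_t$ and, for an infinite list, one just before $B_\infty$. In each of them, one of $K^-,K^+$ is a limit of vertices from the left and the other is a vertex on the right. So $X$ is admissible, and hence chainable. Let $X_t$ be the closure of the union of the bricks of $V_t$.

Let $F$ be a homeomorphism of $X$. By Lemma~\ref{L:maps}, $F^*$ is an order automorphism of the word that preserves types. So $F$ fixes the separators and shifts each $V_t$ by some $k_t\in\Z$. If the list is infinite, then as $t\to\infty$ the diameters of the bricks $C_{t,n}$ with $n\ne0$ tend to zero uniformly, while those of $C_{t,0}$ stay away from zero. By uniform continuity, only finitely many $k_t$ are nonzero. Thus $F$ is the identity outside finitely many $X_t$. Conversely, by Lemma~\ref{L:curve}(a), a shift of a single $V_t$ extends to a homeomorphism of $X$.

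By (D2), it remains to show that $h^*(F|_{X_t})=\log m_t$ when $k_t\ne0$. By (D1) we may assume that $k_t>0$. A point of a brick of $V_t$ has a neighbourhood that each orbit visits a bounded number of times, so it lies in no IN-tuple. The closure $T$ of $\{\tau\ge0\}$ in $X_t$ is an invariant neighbourhood of the head $K$ in $X_t$. Hence the left endpoint of $X_t$ forms no IN-pair with a point of $K$, and IN-tuples in $K$ are IN-tuples for $F|_T$. So $h^*(F|_{X_t})=h^*(F|_T)$, which is $\log m_t$ by Proposition~\ref{P:slow}. \qed

\section{Questions}\label{S:q}

\subsection{Topological entropies of homeomorphisms}
The homeomorphisms of $X$ form a Borel subset of $C(X,X)$, so their entropies also form an analytic set. This answers \cite[Question 5.10]{GL} in the negative. Our entropy snakes are not invertible, and we have no converse.

\begin{ques}
Which analytic sets closed under multiples are the sets of topological entropies of all homeomorphisms of a compact metric space?
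\end{ques}

\subsection{Maps and homeomorphisms on one space}
Theorems A and B use different continua.

\begin{ques}
Given $\{0\}\subseteq A'\subseteq A\subseteq\log\N^*$, is there a chainable continuum $X$ with $S(X)=A$ and $\Shom(X)=A'$?
\end{ques}

The problem on actions of general groups \cite[Question 9.6]{SYZ} is not addressed by our results.

\end{document}
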